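\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\Ga{\Gamma}
\def\lbd{\lambda}
\def\rl{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\I{\mathrm{I}}
\def\Eh{E_\a^h}
\def\tw{\tilde w}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{Fractional hazard rates with a real spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fractional Sturm-Liouville problem; Hazard rate; Kilbas-Saigo function; Le Roy function; Mittag-Leffler function; Oscillation theorem; Real zeros}

\subjclass[2020]{26A33; 30C15; 33E12; 34B24; 34C10; 60E07}

\begin{abstract}
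An order $\a>1$ and a non-negative hazard rate $h$ define an entire function, which generalizes the Mittag-Leffler function and whose zeros give the eigenvalues of a fractional Sturm-Liouville problem. We show that these zeros are real for every $h$ if and only if $\a=2$ or $\a\ge 3$, and that they are real for every non-decreasing $h$ if and only if $\a\ge 2$. In both cases they are simple and Sturm's oscillation theorem holds, although for non-integer $\a$ the problem is not self-adjoint and the underlying kernel is not totally positive. This extends Wiman's theorem to variable coefficients. As an application, we determine which Kilbas-Saigo functions of Weibull and Fr\'echet type have only real zeros. The proof combines a rotation argument in the complex plane with the positivity of the covariance of fractional Brownian motion.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

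By Sturm's theorem, the eigenvalues of a string $v''+\lbd q v=0$ with fixed ends are real and simple whatever the mass density $q$, and the $n$-th eigenfunction has $n-1$ nodes. The same holds for $v^{(N)}+\lbd qv=0$ with $N-1$ Dirichlet conditions at one end and one at the other. This problem is not self-adjoint for $N\ge 3$, and the explanation lies in the total positivity of its Green function - see \cite{GK, Ka, El}. Both tools are lost when the order $\a$ of the derivative is not an integer, since the kernel $(x-y)_+^{\a-1}$ is then no longer totally positive. In this paper we find the orders for which the conclusion survives.

We use the language of fractional hazard rates of Boudabsa, Simon and Vallois \cite{BSV}. Let $\a>1$ and
$$\I_+^\a f(x)\;=\;\frac{1}{\Ga(\a)}\int_{-\infty}^x (x-y)^{\a-1}f(y)\,dy.$$
A {\em hazard rate} is a measurable function $h:(-\infty,b)\to[0,\infty)$, with $b\le\infty$, which is not a.e.\ zero and satisfies
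$$\int_{-\infty}^x(1+|y|)^{\a-1}h(y)\,dy\;<\;\infty,\qquad x<b.$$
We denote by $a\in[-\infty,b)$ the left end of the support of $h(y)dy$. For $z\in\CC$, the equation
\begin{equation}
\label{Volt}
u\;=\;1+z\,\I_+^\a(hu)
\end{equation}
has a unique solution which is bounded on every $(-\infty,x]$ with $x<b$. It is given by
\begin{equation}
\label{Series}
\Eh(x,z)\;=\;1+\sum_{n\ge1}\frac{z^n}{\Ga(\a)^n}\int_{y_1<\cdots<y_n<y_{n+1}=x}\;\prod_{j=1}^n (y_{j+1}-y_j)^{\a-1}h(y_j)\,dy_j.
\end{equation}
The $n$-th coefficient is at most $(\I_+^\a h(x))^n/n!$, so that $\Eh(x,\cdot)$ is entire. For $\a<1$ and $z=-1$, this is the series which represents in \cite{BSV} a survival function having fractional hazard rate $h$.

The three extreme families of \cite{BSV} provide the basic examples. Recall the Kilbas-Saigo and Le Roy functions
$$E_{\a,m,l}(z)=\sum_{n\ge0}\left(\prod_{j=0}^{n-1}\frac{\Ga(1+\a(jm+l))}{\Ga(1+\a(jm+l+1))}\right)z^n,\qquad \cL_\a(z)=\sum_{n\ge0}\frac{z^n}{(n!)^\a},$$
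where $m>0$ and $l>-1/\a$. Setting $\rho=\a m$, Euler's integrals give
\begin{equation}
\label{Three}
\Eh(x,z)=\left\{\begin{array}{lll}
E_{\a,m,m-1}(zx_+^\rho) & \mbox{if } h(x)=x^{\rho-\a}{\bf 1}_{\{x>0\}},\ \rho>\a-1 & \mbox{(Weibull),}\\
E_{\a,m,m-\frac1\a}(z|x|^{-\rho}) & \mbox{if } h(x)=|x|^{-\rho-\a},\ b=0 & \mbox{(Fr\'echet),}\\
\cL_\a(ze^x) & \mbox{if } h(x)=e^x & \mbox{(Gumbel).}
\end{array}\right.
\end{equation}
For $m=1$, the first two lines are the Mittag-Leffler functions $E_\a$ and $\Ga(\a)E_{\a,\a}$. When $\a\le1$ these functions are completely monotone on the negative half-line \cite{BSV, BS}. When $\a>1$ the corresponding problem is to locate their zeros.

For non-integer $\a$, the results we know on this problem concern explicit series. Wiman \cite{W} stated in 1905 that $E_\a$ has only real zeros for $\a\ge2$. A complete proof was given by Ostrovskii and Peresyolkova \cite{OP}, and Popov and Sedletskii \cite{PS} obtained the property for $E_{\a,\beta}$ with $\a>2$ and $0<\beta\le2\a-1$. Very recently, Kabluchko and Marynych \cite{KM} proved that $\cL_\a$ has only real zeros exactly for $\a=1$ and $\a\ge2$. For a general coefficient, we are only aware of results on the smallest eigenvalue, which come from the theory of positive operators - see e.g.\ \cite{EN}. Our first main result settles the question for general coefficients.

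\begin{theo}
\label{All}
Let $\a>1$. The function $z\mapsto\Eh(x,z)$ has only real zeros for every hazard rate $h$ and every $x<b$ if and only if
$$\a=2\qquad\mbox{or}\qquad\a\ge3.$$
In this case the zeros are negative and simple.
\end{theo}

The gap $2<\a<3$ cannot be seen on the examples (\ref{Three}). There, non-real zeros are produced by a smooth hazard rate with many narrow bumps. Our second main result shows that monotonicity rules them out and restores Wiman's threshold.

\begin{theo}
\label{Mono}
Let $\a>1$. The function $z\mapsto\Eh(x,z)$ has only real zeros for every non-decreasing hazard rate $h$ and every $x<b$ if and only if $\a\ge2$. In this case the zeros are negative and simple.
\end{theo}

Wiman's theorem is the case $h={\bf 1}_{(0,\infty)}$, and the reality of the zeros of $\cL_\a$ is the case $h(x)=e^x$. For the two families of Kilbas-Saigo functions we obtain a complete classification.

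\begin{theo}
\label{KS}
Let $\a>1$.

{\em (a)} For $m>1-1/\a$, the function $E_{\a,m,m-1}$ has only real zeros if and only if $\a\ge2$.

{\em (b)} For $m>0$, the function $E_{\a,m,m-\frac1\a}$ has only real zeros if and only if $\a\ge2$ or $(\a-1)/(\a m)$ is an integer.

\noindent
When $\a\ge2$, the zeros of both functions are simple.
\end{theo}

Let us return to the string. Let $q:(0,1]\to[0,\infty)$ be measurable, not a.e.\ zero, and such that $\int_0^1t^{\a-1}q(t)\,dt<\infty$. With the usual Riemann-Liouville operators, the Dirichlet problem of order $\a$ reads
\begin{equation}
\label{SL}
\mathrm{D}_{0+}^\a v+\lbd qv=0,\qquad v(t)=O(t^{\a-1})\ \mbox{ as } t\to0,\qquad v(1)=0.
\end{equation}
The equation is understood in the integrated form $v=Ct^{\a-1}-\lbd\,\I_{0+}^\a(qv)$. The eigenvalues are the zeros of the characteristic function $\lbd\mapsto v(1)$, computed with $C=1$.

\begin{coro}
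\label{Sturm}
Assume that $\a=2$, or that $\a\ge3$, or that $2<\a<3$ and $t^{2\a}q(t)$ is non-decreasing. The eigenvalues of {\em (\ref{SL})} form an infinite sequence $0<\lbd_1<\lbd_2<\cdots$ of simple zeros of the characteristic function, and the $n$-th eigenfunction has exactly $n-1$ zeros in $(0,1)$. For every $\a\in(1,2)\cup(2,3)$, there is a bounded $q$ for which {\em (\ref{SL})} has non-real eigenvalues.
\end{coro}

The proofs rest on the following picture. For $\im z>0$, we show that the curve $x\mapsto\Eh(x,z)$ keeps turning counterclockwise around the origin and never reaches it. To do so, we project the curve on an arbitrary line and construct a non-decreasing energy for the projection. One ingredient is an inequality for the quadratic form of a fractional derivative. For derivatives of order between $1$ and $2$ and entire functions of $e^x$, this inequality is the key Lemma 2.1 of \cite{KM}. It is used there to exclude real double zeros, and the reality of the zeros then follows by deforming the Jensen polynomials of $\cL_\a$ into Laguerre polynomials. This step depends on the recursion satisfied by the coefficients, which has no analogue for a general $h$. The new ingredient here is a truncation of the energy, which makes it monotone for non-real $z$.

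The rotation results are proved in Section 2, and the three theorems in Section 3. Section 4 contains the proof of Corollary \ref{Sturm} and some consequences for infinite divisibility and multiplier sequences. The classical facts that we need are gathered in the Appendix.

\section{Some rotation results on fractional hazard rates}

\subsection{Preliminaries}

For $\theta\ge0$, let $\cK_\theta$ be the set of non-zero functions
\begin{equation}
\label{Kern}
K(y)\;=\;d\cosh\theta y+\int_{[0,\infty)}\frac{\cosh\theta y-\cos ty}{\theta^2+t^2}\,\sigma(dt),\qquad y\in\rl,
\end{equation}
where $d\ge0$ and $\sigma$ is a positive measure integrating $(1+t^2)^{-1}$. The integrand is $y^2/2$ when $\theta=t=0$. Such a function is even, continuous, positive outside a discrete set, and $O(y^2e^{\theta|y|})$ at infinity. The set $\cK_0$ consists of the continuous even functions of negative type, in the sense of Schoenberg \cite{Sch}, which are non-negative and non-zero. It contains $|y|^\gamma$ for $0\le\gamma\le2$.

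\begin{lem}
\label{Quad}
Let $K\in\cK_\theta$, and let $g$ be a real function such that $(K(x-y)+\cosh\theta(x-y))g(y)$ is integrable on $(-\infty,x)$. Set $v(y)=\int_{-\infty}^yK(y-s)g(s)\,ds$. Then $vg$ is integrable on $(-\infty,x)$ and
$$v(x)=0\quad\Longrightarrow\quad\int_{-\infty}^xv(y)g(y)\,dy\;\le\;0.$$
\end{lem}

\begin{proof}
We may take $x=0$. Put $\chi(y)=\cosh\theta y$, $\psi(y)=\sinh\theta y$ and
$$C(y,s)\;=\;K(y)\chi(s)+K(s)\chi(y)-K(y-s).$$
By the addition formulas, $C(y,s)$ equals $d(\chi(y)\chi(s)+\psi(y)\psi(s))$ plus
$$\int_{[0,\infty)}\frac{(\chi(y)-\cos ty)(\chi(s)-\cos ts)+\psi(y)\psi(s)+\sin ty\,\sin ts}{\theta^2+t^2}\,\sigma(dt),$$
where the integrand is $ys$ when $\theta=t=0$. Hence $C$ is positive semi-definite. Since $C(y,y)\le(K(y)+\chi(y))^2$, all integrals below converge absolutely, and
$$2\int_{-\infty}^0vg=\iint K(y-s)g(y)g(s)\,dy\,ds=2v(0)\int_{-\infty}^0\chi g-\iint C(y,s)g(y)g(s)\,dy\,ds.$$
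The conclusion follows.
\end{proof}

For $K(y)=|y|^\gamma$ with $0<\gamma<2$, the kernel $C$ is the covariance of a fractional Brownian motion.

We next need some plane geometry. For $\xi,\eta\in\CC$, set $\xi\wedge\eta=\im(\bar\xi\eta)$. We say that $(\xi_0,\ldots,\xi_n)$ is {\em ordered} if $\xi_i\wedge\xi_j>0$ for all $i<j$. When $\xi_n=z\xi_0$ with $\im z>0$, this means that the $\xi_j$ are non-zero and that the arguments of the $\xi_j/\xi_0$ increase strictly from $0$ to $\arg z$. A {\em form} is a map $\ell(\xi)=e\wedge\xi$ with $|e|=1$.

\begin{lem}
\label{Plane}
{\em (a)} Every form satisfies $\ell(\eta)\ell(z\xi)-\ell(\xi)\ell(z\eta)=(\im z)\,\xi\wedge\eta$.

{\em (b)} If $(\xi_0,\xi_1,\xi_2)$ is ordered, then every form satisfies
$$\ell(\xi_0)\ell(\xi_2)>0\ \Rightarrow\ \ell(\xi_1)\ell(\xi_2)>0\qquad\mbox{and}\qquad\ell(\xi_0)\ell(\xi_1)<0\ \Rightarrow\ \ell(\xi_0)\ell(\xi_2)<0.$$

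{\em (c)} If $\xi_0\wedge\xi_1\ge0$ and if $\ell(\xi_0)\ell(\xi_2)<0$ for every form vanishing at $\xi_1$, then $\xi_0\wedge\xi_1>0$ and $\xi_1\wedge\xi_2>0$.
\end{lem}

\begin{proof}
For (a), a rotation reduces to $\ell=\im$, where the identity is immediate. For (b), observe that $\xi_1$ is a combination of $\xi_0$ and $\xi_2$ with positive coefficients. In (c) we have $\xi_1\neq0$, for otherwise a form vanishing at $\xi_0$ would contradict the assumption. The choice $e=\xi_1/|\xi_1|$ then gives $(\xi_0\wedge\xi_1)(\xi_1\wedge\xi_2)>0$.
\end{proof}

The last lemma is the standard passage from rotation to zeros.

\begin{lem}
\label{Pick}
Let $F$ and $G$ be real entire functions with $F>0$ on $[0,\infty)$. Assume that $F(z)\wedge G(z)>0$ for $\im z>0$, and that $F$ and $G$ have no common negative zero. Then the zeros of $F$ are negative and simple, and $G/F'<0$ at each of them.
\end{lem}

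\begin{proof}
The function $F$ does not vanish in the upper half-plane, nor by symmetry in the lower one. The meromorphic function $G/F$ maps the upper half-plane into itself, so that its poles are simple with negative residues. Finally, each zero of $F$ is a pole of $G/F$ of the same order.
\end{proof}

\subsection{The monotone case}

The following result covers more kernels than Theorem \ref{Mono} requires. The extra generality will serve for the Weibull family. We write $r^-=\max(-r,0)$.

\begin{prop}
\label{RotM}
Let $K\in\cK_\theta$, $c\in\rl$ and $k(t)=e^{ct}K(t)$. Let $h:(-\infty,b)\to[0,\infty)$ be a non-zero function, whose support has left end $a$, such that $H(y)=e^{-2cy}h(y)$ is non-decreasing and
$$\int_{-\infty}^xe^{-cy}\,(K(x-y)+\cosh\theta(x-y))\,h(y)\,dy\;<\;\infty,\qquad x<b.$$
Let $u$ be a $C^1$ function on $(-\infty,b)$ such that $u(-\infty)=1$ and
\begin{equation}
\label{EqM}
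u'(x)\;=\;z\int_{-\infty}^xk(x-y)h(y)u(y)\,dy.
\end{equation}

{\em (a)} If $\im z>0$, then $(u,u',zu)$ is ordered at every point of $(a,b)$.

{\em (b)} If $z<0$ and $u$ is real, then $u$ and $u'$ have no common zero.
\end{prop}

\begin{proof}
For a form $\ell$, set $w=\ell(u)$ and $\tw=\ell(zu)$. We apply Lemma \ref{Quad} to $g(y)=e^{-cy}h(y)\tw(y)$, for which $v(y)=e^{-cy}w'(y)$ by (\ref{EqM}). This gives
\begin{equation}
\label{NegM}
w'(x)=0\quad\Longrightarrow\quad\int_{-\infty}^xH\,w'\tw\,dy\;\le\;0.
\end{equation}

(a) We first check the property near $a$. Put $\omega=\arg z$ and fix $0<2\varepsilon<\min(\omega,\pi-\omega)$. Since $u(-\infty)=1$ and $u=1$ to the left of $a$, there is $x_0\in(a,b)$ such that $u\neq0$ and $|\arg u|<\varepsilon$ on $(-\infty,x_0]$. For $x\in(a,x_0]$, the number
\begin{equation}
\label{Start}
\frac{u'(x)}{zu(x)}\;=\;\int_a^xk(x-y)h(y)\,\frac{u(y)}{u(x)}\,dy
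\end{equation}
is non-zero with argument in $(-2\varepsilon,2\varepsilon)$. Hence $\im(u'/u)>0$, and $\arg u$ increases strictly on $(a,x_0]$. Coming back to (\ref{Start}), we see that its argument lies in $(-2\varepsilon,0)$. Thus $(u,u',zu)$ is ordered on $(a,x_0]$.

Being ordered is an open condition. It is therefore enough to show that if the triple is ordered on $(a,x)$ with $x<b$, then it is ordered at $x$. Fix a form $\ell$ and consider the locally absolutely continuous function $Q=(w\tw)^-$. We claim that
\begin{equation}
\label{PosM}
2w'\tw+Q'\;>\;0\qquad\mbox{a.e.\ on }(a,x).
\end{equation}
Indeed, $w\tw$ vanishes only on a countable subset of $(a,x)$, because $\arg u$ increases strictly. Where $w\tw>0$, we have $Q'=0$, and $w'\tw>0$ by Lemma \ref{Plane} (b). Where $w\tw<0$, Lemma \ref{Plane} (a) gives
$$2w'\tw+Q'\;=\;w'\tw-w\tw'\;=\;(\im z)\,u\wedge u'\;>\;0.$$
This proves (\ref{PosM}). Since $H$ is non-decreasing and $Q\ge0$, an integration by parts shows that $\int_y^xHQ'\le H(x)Q(x)$ for every $y<x$. Multiplying (\ref{PosM}) by $H$, which is positive on $(a,b)$, and integrating, we obtain
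$$2\int_{-\infty}^xH\,w'\tw\,dy+H(x)Q(x)\;>\;0.$$
By (\ref{NegM}), every form vanishing at $u'(x)$ has $Q(x)>0$, that is $\ell(u(x))\ell(zu(x))<0$. Lemma \ref{Plane} (c) yields $u\wedge u'>0$ and $u'\wedge zu>0$ at $x$. In particular $u(x)\neq0$, so that $u\wedge zu>0$ at $x$ as well.

(b) Suppose that $u(x)=u'(x)=0$, and choose $x_0\in(a,x)$ with $u\ge1/2$ on $(-\infty,x_0]$. Taking $\ell=\re$ in (\ref{NegM}) gives $\int_{-\infty}^xHuu'\ge0$. On the other hand,
$$2\int_{-\infty}^xHuu'\,dy\;=\;-H(-\infty)-\int_{(-\infty,x)}u^2\,dH\;\le\;-\frac{H(x_0)}{4}\;<\;0,$$
which is a contradiction.
\end{proof}

\begin{rem}
For $h(x)=e^x$ and a power kernel, part (b) is the argument of \cite{KM} for the simplicity of the zeros of $\cL_\a$. It is a non-local version of Sonin's classical energy for $u''+hu=0$ with $h$ monotone. For non-real $z$ the potential term $-w\tw$ changes sign, and the monotonicity of $H$ cannot be used directly. Replacing this term by $(w\tw)^-$ removes the difficulty. The price is that one must also propagate the inequality $u'\wedge zu>0$.
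\end{rem}

\subsection{The general case}

When $\a\ge3$, one integration can be split off from the kernel. It replaces the monotonicity of $h$.

\begin{prop}
\label{RotA}
Let $\a\ge3$, let $h$ be any hazard rate and let $u=\Eh(\cdot,z)$.

{\em (a)} If $\im z>0$, then $(u,u',zu)$ is ordered at every point of $(a,b)$.

{\em (b)} If $z<0$, then $u$ and $u'$ have no common zero.
\end{prop}

\begin{proof}
Write $\a=2+\gamma+n$ with $n\ge1$ an integer and $0\le\gamma<1$. Set
$$U_0=u,\qquad U_1=u'=z\,\I_+^{\a-1}(hu),\qquad U_j=z\,\I_+^{n+2-j}(hu)\quad(2\le j\le n+1),\qquad U_{n+2}=zu.$$
These functions are continuous, and $U_1=\I_+^{1+\gamma}U_2$. For $2\le j\le n+1$, the function $U_j$ is locally absolutely continuous with
$$U_j'=h_jU_{j+1},\qquad\mbox{where } h_j=1\mbox{ for }j\le n\mbox{ and }h_{n+1}=h.$$
For a form $\ell$, we now set $w=\ell(u)$, $\tw=\ell(U_2)$ and
$$\cE(x)\;=\;\int_{-\infty}^xw'\tw\,dy+(w\tw)^-(x).$$
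This function is locally absolutely continuous and tends to zero as $x\downarrow a$. Lemma \ref{Quad} applies to $K(y)=|y|^\gamma/\Ga(1+\gamma)$ and $g=\tw$, because $\I_+^{n+1}h$ and $\I_+^{\a-1}h$ are finite. It gives
\begin{equation}
\label{NegA}
w'(x)=0\quad\Longrightarrow\quad\cE(x)\;\le\;(w\tw)^-(x).
\end{equation}

(a) We prove that the whole sequence $(U_0,\ldots,U_{n+2})$ is ordered on $(a,b)$. For $1\le j\le n+1$ we have
$$U_j(x)=z\int_a^xk_j(x-y)h(y)u(y)\,dy,$$
where the $k_j$ are positive power functions and $k_i/k_j$ increases strictly for $i<j$. The argument following (\ref{Start}), which does not use the monotonicity of $h$, provides $x_0>a$ such that on $(a,x_0]$ each triple $(u,U_j,zu)$ is ordered and $\arg u$ increases strictly within $(-\pi/4,\pi/4)$. Moreover, for $1\le i<j\le n+1$ and $x\in(a,x_0]$, the number $(U_i\wedge U_j)(x)$ equals
$$|z|^2\iint_{a<s<y<x}\big(k_i(x-s)k_j(x-y)-k_i(x-y)k_j(x-s)\big)\,\big(u(s)\wedge u(y)\big)\,h(s)h(y)\,ds\,dy$$
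and is positive. Hence the sequence is ordered on $(a,x_0]$.

Assume now that it is ordered on $(a,x)$ with $x<b$. We claim that for every form $\ell$,
\begin{equation}
\label{PosA}
\cE'\ge0\ \mbox{ a.e.\ on }(a,x),\qquad\mbox{and}\qquad\cE'>0\ \mbox{ a.e.\ on }(a,x)\cap\{h>0\}.
\end{equation}
Where $w\tw>0$, we have $\cE'=w'\tw>0$ by Lemma \ref{Plane} (b) applied to $(U_0,U_1,U_2)$. Where $w\tw<0$, we have
$$\cE'\;=\;-w\tw'\;=\;-h_2\,\ell(U_0)\ell(U_3),$$
and $\ell(U_0)\ell(U_3)<0$ by Lemma \ref{Plane} (b) applied to $(U_0,U_2,U_3)$. The set $\{w=0\}$ is countable. On the set $\{\tw=0\}$, we have a.e.\ $\cE'=0$ and $h_2\ell(U_3)=\tw'=0$. But $\ell(U_3)\neq0$ there since $U_2\wedge U_3>0$, so that $h=0$ a.e.\ on this set. This proves (\ref{PosA}).

It follows that $\cE(x)>0$. By (\ref{NegA}) and Lemma \ref{Plane} (c), we deduce
$$U_0\wedge U_1>0\qquad\mbox{and}\qquad U_1\wedge U_2>0\qquad\mbox{at }x.$$
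In particular $u(x)\neq0$, and by continuity all the $U_j(x)$ lie in the closed sector spanned by $u(x)$ and $zu(x)$. It remains to see that $U_j\wedge U_{j+1}>0$ at $x$ for $2\le j\le n+1$. For $j\le n$, this follows from
$$(U_j\wedge U_{j+1})'\;=\;h_{j+1}\,U_j\wedge U_{j+2}\;\ge\;0\qquad\mbox{a.e.\ on }(a,x).$$
At this stage we know that $U_{n+1}(x)\neq0$. The function $W=U_{n+1}\wedge zu$ is $C^1$ with $W'=U_{n+1}\wedge zu'$. If $W(x)=0$, then $U_{n+1}(x)=tzu(x)$ for some $t>0$, whence $W'(x)=t|z|^2(u\wedge u')(x)>0$. This is impossible because $W>0$ on $(a,x)$. Hence the sequence is ordered at $x$, and (a) follows as in Proposition \ref{RotM}.

(b) Take $\ell=\re$. By (a) and (\ref{PosA}), the function $\cE$ is non-decreasing on $(a,b)$ whenever $\im z>0$. By dominated convergence, this remains true for $z<0$, in which case $w=u$ and $\tw=U_2$. Choose $x_0>a$ with $u>0$ on $(-\infty,x_0]$. Then $U_2$ and $U_3$ are negative on $(a,x_0]$, and
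$$\cE(x_0)\;=\;\int_a^{x_0}u'U_2\,dy-(uU_2)(x_0)\;=\;-\int_a^{x_0}h_2\,u\,U_3\,dy\;>\;0.$$
A common zero $x$ of $u$ and $u'$ would satisfy $x>x_0$, and $\cE(x)\le0$ by (\ref{NegA}). This is a contradiction.
\end{proof}

\section{Proof of the main theorems}

Since $\Eh(x,\cdot)=1$ for $x\le a$, we may suppose $x\in(a,b)$. Lemma \ref{Pick} will be applied to
\begin{equation}
\label{FG}
F(z)=\Eh(x,z)\qquad\mbox{and}\qquad G(z)=\partial_x\Eh(x,z).
\end{equation}

\subsection{Proof of Theorem \ref{All}}

For $\a\ge3$, the assumptions of Lemma \ref{Pick} are given by Proposition \ref{RotA}. For $\a=2$ they are classical: we have $u''=zhu$, so that $u\wedge u'=(\im z)\int_a^xh|u|^2$, and $u,u'$ cannot vanish together by uniqueness. For $1<\a<2$, the choice $h={\bf 1}_{(0,\infty)}$ gives $E_\a$, which has non-real zeros - see \cite{W} or Paragraph \ref{PKS} below.

It remains to construct a counterexample for $2<\a<3$. Set $\beta=\a-1\in(1,2)$ and $\kappa(t)=t_+^\beta$.

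\medskip

{\em Step 1: a negative determinant.} Let $d_0=1$ and $d_n=\det[\kappa(i-j+2)]_{1\le i,j\le n}$. This matrix vanishes above its first superdiagonal, which consists of ones. Expanding the determinant gives $d_n=\sum_{k=1}^n(-1)^{k-1}(k+1)^\beta d_{n-k}$, that is
$$\sum_{n\ge0}d_nt^n=\frac{1}{f(t)}\qquad\mbox{with}\qquad f(t)=\sum_{k\ge0}(k+1)^\beta(-t)^k.$$
Writing $k^\beta=k^2k^{\beta-2}$ and using the Gamma integral for the last factor, we find
$$f(t)\;=\;\frac{1}{\Ga(2-\beta)}\int_0^\infty\frac{e^{-y}(1-te^{-y})}{(1+te^{-y})^3}\,y^{1-\beta}\,dy.$$
Thus $f$ is analytic and positive along $[0,1]$. If all the $d_n$ were non-negative, Pringsheim's theorem would imply that $\sum d_nt^n$ has radius of convergence greater than one. But $1/f(t)\sim(1+t)^{\beta+1}/\Ga(\beta+1)$ as $t\downarrow-1$, and $\beta$ is not an integer. Hence we can fix $n$ such that $d_n<0$. We have $n\ge3$, since $d_1=2^\beta$ and $d_2=4^\beta-3^\beta$.

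\medskip

{\em Step 2: a polynomial with non-real zeros.} For $t_1,\ldots,t_n>0$, consider
$$Z(z)\;=\;\kappa(n+1)+\sum_{k=1}^n\;\sum_{1\le i_1<\cdots<i_k\le n}z^k\,t_{i_1}\cdots t_{i_k}\,\kappa(i_1)\kappa(i_2-i_1)\cdots\kappa(n+1-i_k).$$
We take $t_2=\cdots=t_{n-1}=L$ with $L$ large. For $i\in\{n,n+1\}$ and $j\in\{0,1\}$, set
$$R_{i,j}(\tau)\;=\;\kappa(i-j)+\sum_{k=1}^{n-2}\;\sum_{2\le i_1<\cdots<i_k\le n-1}\tau^k\,\kappa(i_1-j)\kappa(i_2-i_1)\cdots\kappa(i-i_k).$$
These polynomials have degree $n-2$. The leading coefficient is $1$ for $R_{n,1}$, and $2^\beta$ for $R_{n,0}$ and $R_{n+1,1}$. Sorting the terms of $Z$ according to the presence of the indices $1$ and $n$, we get
$$Z(z)=R_{n+1,0}+zt_1R_{n+1,1}+zt_nR_{n,0}+z^2t_1t_nR_{n,1},$$
where all the $R_{i,j}$ are evaluated at $\tau=zL$. Equivalently, with $\Delta=R_{n,0}R_{n+1,1}-R_{n,1}R_{n+1,0}$,
\begin{equation}
\label{Fact}
\frac{Z(z)}{R_{n,1}}\;=\;\left(zt_1+\frac{R_{n,0}}{R_{n,1}}\right)\left(zt_n+\frac{R_{n+1,1}}{R_{n,1}}\right)-\frac{\Delta}{R_{n,1}^2}\cdot
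\end{equation}

To estimate $\Delta$, consider the matrix $M$ with entries $\kappa(i-j)-\tau^{-1}{\bf 1}_{\{i=j\}}$ for $2\le i\le n+1$ and $0\le j\le n-1$. Its block $2\le i,j\le n-1$ is triangular with determinant $(-\tau)^{2-n}$. Expanding the inverse of this block in a finite geometric series shows that its Schur complement is the $2\times2$ matrix $[R_{i,j}(\tau)]$. Moving the first two columns of $M$ to the end is an even permutation, and hence $\det M=(-\tau)^{2-n}\Delta(\tau)$. Since $\det M\to d_n$ as $|\tau|\to\infty$, we obtain
\begin{equation}
\label{Delta}
\Delta(\tau)\;\sim\;d_n(-\tau)^{n-2}\qquad\mbox{as }|\tau|\to\infty.
\end{equation}

Now choose $t_1$ and $t_n$ so that both brackets in (\ref{Fact}) vanish at $z=-1$. As $L\to\infty$, these two numbers tend to $2^\beta$, and they are positive for large $L$. On the disk $|z+1|\le1/2$, each bracket converges uniformly to $2^\beta(z+1)$. By the maximum principle, its quotient by $z+1$ converges uniformly to $2^\beta$. The last term in (\ref{Fact}) is $O(L^{2-n})$. By Rouch\'e's theorem, $Z$ has two zeros in the disk for large $L$. On the real diameter, however, the product of the brackets is non-negative, and $\Delta(zL)<0$ by (\ref{Delta}). These two zeros are therefore non-real.

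\medskip

{\em Step 3: smoothing.} Put $x_i=-1/i$, so that $\kappa(x_i-x_j)=(ij)^{-\beta}\kappa(i-j)$. If we take $x=x_{n+1}$ in (\ref{Series}) and replace $h(y)dy$ by the measure
$$\nu\;=\;\Ga(\a)\sum_{i=1}^n i^{2\beta}\,t_i\,\delta_{x_i},$$
we obtain $(n+1)^{-\beta}Z(z)$. Let $h_\varepsilon$ be a smooth, non-negative and compactly supported mollification of $\nu$. The $k$-th coefficient of (\ref{Series}) is the integral of the continuous function $\Ga(\a)^{-k}\prod_j\kappa(y_{j+1}-y_j)$ against $h_\varepsilon^{\otimes k}$, and it is bounded by $C^k/k!$ uniformly in $\varepsilon$. Hence $E_\a^{h_\varepsilon}(x_{n+1},z)\to(n+1)^{-\beta}Z(z)$ locally uniformly. By Hurwitz's theorem, this function has non-real zeros for small $\varepsilon$. \qed

\subsection{Proof of Theorem \ref{Mono}}

The case $\a\ge3$ is contained in Theorem \ref{All}, and the above counterexample for $1<\a<2$ is non-decreasing. For $2\le\a<3$, differentiating (\ref{Volt}) gives (\ref{EqM}) with $c=\theta=0$ and
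$$K(y)=\frac{|y|^{\a-2}}{\Ga(\a-1)}\;\in\;\cK_0.$$
We conclude by Proposition \ref{RotM} and Lemma \ref{Pick}. \qed

\begin{rem}
For $2<\a<3$, we do not know how to describe all the hazard rates giving only real zeros. Monotonicity is not necessary, as the Weibull case with $\rho<\a$ will show.
\end{rem}

\subsection{Proof of Theorem \ref{KS}}
\label{PKS}

We begin with the specialization of Proposition \ref{RotM} to an exponential hazard rate. Positive real functions are recalled in Appendix A.1.

\begin{prop}
\label{PR}
Let $\phi$ be a positive real function, and let $c\le1/2$ and $\theta\ge0$ be such that $c+\theta<1$. Set $\Psi(s)=((s-c)^2-\theta^2)\,\phi(s-c)$. Then
$$F_\Psi(z)\;=\;\sum_{n\ge0}\frac{z^n}{n!\,\Psi(1)\cdots\Psi(n)}$$
is an entire function whose zeros are negative and simple.
\end{prop}

\begin{proof}
Represent $1/\phi$ by a pair $(d,\sigma)$ as in Appendix A.1, and define $K\in\cK_\theta$ by (\ref{Kern}). A direct integration gives
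$$\int_0^\infty e^{-sy}e^{cy}K(y)\,dy\;=\;\frac{1}{\Psi(s)},\qquad s>c+\theta.$$
In particular $\Psi$ is positive and increasing on $[1,\infty)$, and $F_\Psi$ is entire. Integrating term by term, we see that $u(x)=F_\Psi(ze^x)$ solves (\ref{EqM}) with $h(x)=e^x$. The function $H(y)=e^{(1-2c)y}$ is non-decreasing, and the integrability condition holds because $1-c>\theta$. It remains to apply Proposition \ref{RotM} and Lemma \ref{Pick} at $x=0$.
\end{proof}

{\em The case $\a\ge2$.} The Fr\'echet hazard rate in (\ref{Three}) is increasing, so that (b) follows from Theorem \ref{Mono}. Part (a) follows from Theorem \ref{All} unless $2<\a<3$. In that case, set $\gamma=\a-2\in(0,1)$ and
$$\phi(s)\;=\;\frac{\Ga(s+\gamma)}{(s+1)\,\Ga(s)}\cdot$$
For $s$ in the open first quadrant, Euler's product gives
$$\arg\frac{\Ga(s+\gamma)}{\Ga(s)}\;=\;\sum_{j\ge0}\big(\arg(s+j)-\arg(s+j+\gamma)\big)\;\in\;(0,\arg s),$$
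the upper bound coming from the telescoping sum with $\gamma=1$. Since also $\arg(s+1)\in(0,\arg s)$, the function $\phi$ is positive real. With $c=\gamma/\rho$ and $\theta=1/\rho$, we have
$$\frac{\Ga(k\rho+1)}{\Ga(k\rho+1-\a)}\;=\;\rho^3k\,\big((k-c)^2-\theta^2\big)\,\phi(\rho(k-c)).$$
The condition $\rho>\a-1=1+\gamma$ gives $c+\theta<1$ and $c<1/2$. Hence Proposition \ref{PR}, applied to the positive real function $\rho^3\phi(\rho\,\cdot)$, proves (a).

\medskip

{\em The case $1<\a<2$.} Let $F=E_{\a,m,l}$ be one of the two functions, and put $\delta=1/\rho$ and $A=1+\a l$. With the double Gamma function of Appendix A.2, we have $F(z)=\sum\varphi(n)z^n$ where
$$\varphi(s)\;=\;\frac{G(A\delta+s;\delta)\,G((A+\a)\delta;\delta)}{G((A+\a)\delta+s;\delta)\,G(A\delta;\delta)}\cdot$$
The Stirling formula for $G$ gives, for some real constant $C_0$,
\begin{equation}
\label{Stir}
\log\varphi(s)\;=\;-\a s\log s+C_0s+O(\log|s|)\qquad\mbox{as }|s|\to\infty,\ \re s\ge-1.
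\end{equation}
Since $\a\pi/2<\pi$, Ramanujan's formula applies and yields, for small $\re s>0$,
\begin{equation}
\label{Mell}
\int_0^\infty r^{s-1}F(-r)\,dr\;=\;\frac{\pi}{\sin\pi s}\,\varphi(-s).
\end{equation}

Suppose that $F$ has only real zeros. By (\ref{Stir}) and a comparison with the largest term of the series, $\log F(r)\sim Cr^{1/\a}$ as $r\to\infty$, with $C>0$. Hence $F$ has order less than one, and $F(z)=\prod(1+z/\lbd_n)$ with $\lbd_n>0$. We now use a classical argument of Valiron. The functions $\zeta\mapsto r^{-1/\a}\log F(r\zeta)$ are locally bounded on $\CC\setminus(-\infty,0]$, because $|\log(1+t\zeta)|/\log(1+t)$ is bounded in $t>0$, locally uniformly in $\zeta$. By Vitali's theorem they converge to $C\zeta^{1/\a}$. Choosing $\vartheta\in(\a\pi/2,\pi)$ and comparing the products factor by factor, we get
$$|F(-r)|\;\le\;|F(re^{i\vartheta})|\;\le\;\exp(-C'r^{1/\a})$$
for large $r$, with $C'>0$. Thus the right-hand side of (\ref{Mell}) has no pole on $(0,\infty)$.

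In case (a) we have $A=\rho+1-\a$, and the functional equation of $G$ gives $\varphi(-1)=1/\Ga(1-\a)\neq0$. There is a pole at $s=1$, so that $F$ has non-real zeros.

In case (b) we have $A=\rho$. By the second functional equation of $G$, the right-hand side of (\ref{Mell}) is a non-zero constant times
$$\delta^{-s}\,\Ga(s)\,\frac{G(1+\delta-s;\delta)}{G(1+\a\delta-s;\delta)}\cdot$$
The denominator vanishes at $s=1+\a\delta$. Hence the numerator must vanish too, which means that $(\a-1)\delta=j+k\delta$ for some integers $j,k\ge0$. Since $\a<2$, we have $k=0$ and $(\a-1)/\rho$ is an integer. Conversely, if $(\a-1)/\rho=N$ is an integer, then the coefficients telescope:
$$\varphi(n)\;=\;\prod_{k=1}^n\frac{\Ga(k\rho+1)}{k\rho\,\Ga((k+N)\rho+1)}\;=\;\frac{1}{\rho^n\,n!}\prod_{j=1}^N\frac{\Ga(j\rho+1)}{\Ga((n+j)\rho+1)}\cdot$$
The zeros of $F$ are then real by Laguerre's theorem, recalled in Appendix A.3. \qed

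\begin{rem}
(a) For $\cL_\a$ with $1<\a<2$, the transform (\ref{Mell}) becomes $\Ga(s)\Ga(1-s)^{1-\a}$, which is singular at $s=1$. Together with Theorem \ref{Mono}, this recovers the threshold found in \cite{KM}.

(b) The first exceptional case $N=1$ in Theorem \ref{KS} (b) is a Wright function. We have not classified the functions $E_{\a,m,l}$ for the other values of $l$.
\end{rem}

\section{Further properties}

\subsection{Oscillation of the eigenfunctions}

In this paragraph and the next one, we suppose that $\a=2$, or that $\a\ge3$, or that $2<\a<3$ and $h$ is non-decreasing.

\begin{prop}
\label{Osc}
For every $x\in(a,b)$, one has
\begin{equation}
\label{Prod}
\Eh(x,z)\;=\;\prod_{n\ge1}\left(1+\frac{z}{\lbd_n(x)}\right)
\end{equation}
with an infinite sequence $0<\lbd_1(x)<\lbd_2(x)<\cdots$. Each $\lbd_n$ is a $C^1$ function with $\lbd_n'<0$ and $\lbd_n(a+)=\infty$. The function $y\mapsto\Eh(y,-\lbd_n(x))$ has exactly $n-1$ zeros in $(-\infty,x)$, and they are simple.
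\end{prop}

\begin{proof}
Let $F$ and $G$ be as in (\ref{FG}), and fix $y_0<x$. In (\ref{Series}), bound $y_{j+1}-y_j$ by $x-y_j$ when $y_j\le y_0$, and apply the arithmetic-geometric inequality to the remaining differences. For $r>0$, this gives
$$F(r)\;\le\;\exp\left(\frac{r}{\Ga(\a)}\int_{-\infty}^{y_0}(x-y)^{\a-1}h(y)\,dy\right)\times\left(1+\sum_{k\ge1}\frac{(Cr)^k}{k!\,k^{(\a-1)k}}\right)$$
with $C$ depending on $y_0$. The last factor has order $1/\a<1$. Letting $y_0\to-\infty$, we see that $F$ has exponential type zero. Its zeros $-\lbd_n$ are negative, and Hadamard's theorem gives, for some real $B$,
$$0\;\le\;\frac{F'(r)}{F(r)}\;=\;B+\sum_n\left(\frac{1}{r+\lbd_n}-\frac{1}{\lbd_n}\right),\qquad r>0.$$
Letting $r\to\infty$ shows that $\sum1/\lbd_n<\infty$. Hence $F$ is the product (\ref{Prod}) times an exponential factor, which is trivial because $F\ge1$ on $(0,\infty)$ and $F$ has type zero. The product is infinite since all Taylor coefficients of $F$ are positive.

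The zeros being real and simple, each $\lbd_n$ is $C^1$ by Hurwitz's theorem and the implicit function theorem. We have $\lbd_n'(x)=(G/F')(-\lbd_n(x))$, which is negative by Lemma \ref{Pick}. As $x\downarrow a$, the function $F$ tends to $1$ locally uniformly, so that $\lbd_1(x)\to\infty$. Finally, the zeros of $y\mapsto\Eh(y,-\lbd_n(x))$ in $(-\infty,x)$ are the solutions $y<x$ of the equations $\lbd_j(y)=\lbd_n(x)$. There is exactly one for each $j<n$, and none for $j\ge n$. They are simple because $G$ does not vanish at the zeros of $F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Sturm}]
Define $h$ on $(-\infty,-1]$ by $h(-1/t)=t^{2\a}q(t)$, and extend it by the constant $h(-1)$ to the right of $-1$. This is a hazard rate, since
$$\int_{-\infty}^{-1}|y|^{\a-1}h(y)\,dy=\int_0^1t^{\a-1}q(t)\,dt.$$
If $x=-1/t$ and $y=-1/s$, then $t-s=ts(x-y)$ and $ds=s^2dy$. This change of variable shows that $v(t)=t^{\a-1}u(-1/t)$ solves $v=t^{\a-1}-\lbd\,\I_{0+}^\a(qv)$ if and only if $u$ solves (\ref{Volt}) with $z=-\lbd$. Hence
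$$v(t)\;=\;t^{\a-1}\Eh(-1/t,-\lbd),$$
and the first part follows from Proposition \ref{Osc} at $x=-1$. For the second part, translate the counterexamples of Theorem \ref{All} so that the point of evaluation is $-1$. They are bounded and vanish near $-\infty$, so that the corresponding $q$ is bounded.
\end{proof}

\subsection{A property of infinite divisibility}

For $\a\le1$, the functions (\ref{Three}) are moment generating functions of integrals of the stable subordinator \cite{BSV}. For $\a\ge2$, the probabilistic meaning passes to the reciprocal. Let ${\bf L}_1,{\bf L}_2,\ldots$ be independent unit exponential random variables. By (\ref{Prod}),
$$\frac{1}{\Eh(x,r)}\;=\;\mathbb{E}\left[e^{-r{\bf T}_x}\right],\qquad r\ge0,\qquad\mbox{where}\qquad{\bf T}_x=\sum_{n\ge1}\frac{{\bf L}_n}{\lbd_n(x)}\cdot$$
Thus ${\bf T}_x$ is a generalized Gamma convolution, and in particular it is infinitely divisible. Moreover, for $a<y<x$ we have $\lbd_n(y)>\lbd_n(x)$, so that each factor of
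$$\frac{\Eh(y,r)}{\Eh(x,r)}\;=\;\prod_{n\ge1}\frac{1+r/\lbd_n(y)}{1+r/\lbd_n(x)}$$
is the Laplace transform of a mixture of an exponential law and a Dirac mass at zero. The laws of the ${\bf T}_x$ are therefore the marginals of a non-decreasing process with independent increments. For $\a=2$, this is the classical structure of the passage times of a linear diffusion.

\subsection{Some multiplier sequences}

By the P\'olya-Schur theorem, a positive sequence $(\gamma_n)$ preserves real-rootedness under coefficientwise multiplication as soon as $\sum\gamma_nz^n/n!$ is a locally uniform limit of polynomials with negative zeros. It is then called a multiplier sequence - see Chapter VIII in \cite{Le}.

\begin{coro}
Let $\Psi$ be the Laplace exponent of a possibly killed L\'evy process without positive jumps, and assume $\Psi(1)>0$. Then the zeros of $F_\Psi$ are negative and simple, and $1/(\Psi(1)\cdots\Psi(n))$ is a multiplier sequence.
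\end{coro}

\begin{proof}
Let $\theta\in[0,1)$ be the largest non-negative root of the convex function $\Psi$, and set $\phi(s)=\Psi(s)/(s^2-\theta^2)$. If $\theta>0$, then $\phi$ is holomorphic and bounded in the right half-plane, and continuous up to the boundary, where
$$\re\phi(it)\;=\;-\frac{\re\Psi(it)}{t^2+\theta^2}\;\ge\;0.$$
By the Phragm\'en-Lindel\"of principle, $\phi$ is positive real. If $\theta=0$, we reach the same conclusion by considering $\Psi-\varepsilon$ and letting $\varepsilon\downarrow0$. Proposition \ref{PR} with $c=0$ gives the first claim. Since $\Psi$ grows at least linearly, $F_\Psi$ has order at most $1/2$, and the second claim follows from Hadamard's theorem.
\end{proof}

The stable case $\Psi(s)=s^\beta$ with $1\le\beta\le2$ is due to \cite{KM}. Konstantopoulos, Patie and Sarkar \cite{KPS} studied the series without the factor $n!$ in connection with the Lee-Yang property, and showed that it may have non-real zeros. According to the corollary, one more factorial always suffices.

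\section*{Appendix}

\subsection*{A.1. Positive real functions}

A function $\phi$ is positive real if it is holomorphic with positive real part on $\{\re s>0\}$, and real on $(0,\infty)$. This class is stable under $\phi\mapsto1/\phi$. By Nevanlinna's representation of the Pick function $\zeta\mapsto i\phi(-i\zeta)$, it consists of the non-zero functions
$$s\;\mapsto\;ds+\int_{[0,\infty)}\frac{s}{s^2+t^2}\,\sigma(dt),$$
where $d\ge0$ and $\sigma$ is a positive measure integrating $(1+t^2)^{-1}$.

\subsection*{A.2. The double Gamma function}

The following facts are taken from \cite{BK, Ku}, with the notation of Appendix A.2 in \cite{BSV}. For $\delta>0$, Barnes' function $G(z;\delta)$ is entire, and its zeros are the points $-j-k\delta$ with $j,k\ge0$ integers. It satisfies
$$G(z+1;\delta)=\Ga(z/\delta)\,G(z;\delta),\qquad G(z+\delta;\delta)=(2\pi)^{(\delta-1)/2}\,\delta^{1/2-z}\,\Ga(z)\,G(z;\delta).$$
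As $|z|\to\infty$ in a closed sector avoiding the negative half-line, one has
$$\log G(z;\delta)\;=\;\frac{z^2\log z-(1+\delta)\,z\log z}{2\delta}+C_1z^2+C_2z+O(\log|z|)$$
for some real constants $C_1$ and $C_2$.

\subsection*{A.3. Two classical theorems}

Ramanujan's formula is used in the form proved in Chapter XI of \cite{Ha}. Let $0<\varepsilon<1$, and let $\varphi$ be holomorphic on $\{\re s\ge-\varepsilon\}$ with $|\varphi(s)|\le Ce^{P\re s+B|\im s|}$ for some $B<\pi$. Then $F(-r)=\sum\varphi(n)(-r)^n$, continued analytically along $r>0$, satisfies (\ref{Mell}) for $0<\re s<\varepsilon$.

Laguerre's theorem states that if $f$ is a real entire function of genus at most one with only negative zeros, then $\sum f(n)z^n/n!$ has only real zeros - see Chapter VIII in \cite{Le}. It applies to finite products of functions $s\mapsto1/\Ga(\rho s+t)$ with $\rho,t>0$.

\end{document}
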